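\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Continuous one-way quantum key distribution beyond the limit of phase tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that a one-way quantum key distribution system can run
with a duty cycle of 100\%, without reference pulses or phase feedback, and
lose less key to phase drift than it would by tracking the phase with its
signal photons. The key is certified against general attacks by correlations
between different detections. For a fringe visibility $V<1$ and a phase that
diffuses by $\sigma$ radians between detections, the loss is
$\frac{\sigma}{2}\arcsin V$ nats per detection, to first order in $\sigma$.
We prove that this is optimal for single photons with independent, unbiased
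time bins. Even ideal tracking loses at least $\frac{\sigma}{2}\artanh V$,
which is 1.9 times as much at $V=99.12\%$. Tracking from disclosed test data
loses at least an amount of order $\sigma^{2/3}$.
\end{abstract}

\maketitle

Quantum key distribution (QKD) \cite{bb84} lets two users, Alice and Bob,
create a secret key by exchanging weak light pulses. In fibre, each qubit is
usually carried by a pair of time bins, which are split and recombined by
asymmetric interferometers at the two sites \cite{townsend}. The relative phase
of these interferometers wanders. A system that runs continuously must pay for
this drift, and it is natural to ask how small the cost can be made.

Round-trip systems cancel the drift passively \cite{muller}, but suffer from
back-scattering and cannot use single photon sources. Yuan and Shields
\cite{yuan} kept the one-way layout and stabilised it actively, with reference
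pulses 24 times brighter than the signal. They ran for 19 hours over 20.3~km of
fibre, with a duty cycle of 99.6\% and a quantum bit error rate (QBER) of
0.87\%, of which 0.27 percentage points came from imperfect compensation. Later
systems removed the reference pulses by taking the feedback signal from the QBER
or from events with mismatched bases \cite{dixon,wang}.

Reference-frame-independent QKD \cite{laing} removes the actuator as well. It
takes the key from the arrival time, and uses interference only to bound the
knowledge of the eavesdropper, Eve. Its free-running version \cite{tang}
tolerates unlimited wandering by estimating the phase from disclosed data and
sorting the events into bins. All of these one-way schemes, however, reduce the
phase information to a classical estimate and then set the key length from
one-photon statistics. The error in the estimate is thereby treated as
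independent noise on each photon, although it is shared by many.

It is known that such correlations can help. Memory can raise the quantum
capacity of a dephasing channel \cite{darrigo}, and one quantum system can serve
as the phase reference for another \cite{bartlett}, as in decoherence-free and
mode-pairing protocols \cite{boileau}. Closest to the present work, Su, Pan and
Ma \cite{su} reduced privacy amplification by recording correlated phase flips
on two successive entangled pairs. To our knowledge, the least possible cost of
a diffusing phase has not been determined, nor reached with ordinary QKD
hardware.

In this paper, we determine that cost to first order and give a scheme that
attains it. The reference for each photon is the set of signal photons that
follow it. They play this role only in the security proof, so they remain
available for the key. They also remain quantum systems in that proof, which
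allows the scheme to outperform a classical phase estimate. The results are
analytical, and no experiment or simulation is reported.

The optical layout is that of a time-bin system with three bases, where $Z$ is
the arrival time and $X,Y$ are the two phase bases. We begin with a single photon
source and treat lasers at the end. As usual, Bob's receiver is taken to measure
a qubit, with a detection probability independent of his setting. For each
pulse, each user independently selects key mode with probability $1-p$ and uses
$Z$. Otherwise the user selects test mode and uses $X$, $Y$ or $Z$ at random.
Settings are announced after the transmission. Detections for which both users
chose key mode form the raw key, and all other outcomes are disclosed. The
system never pauses, and phase drift adds nothing to the QBER of the raw key.
Its only cost is in privacy amplification.

Alice's preparation is equivalent to measuring half of the state
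$(|00\rangle+|11\rangle)/\sqrt2$. For the two qubits belonging to the $j$th
detection, define
\[
\Pi_j=\tfrac12(1+Z_AZ_B),\quad x_j=\tfrac12(X_AX_B-Y_AY_B),\quad
y_j=\tfrac12(X_AY_B+Y_AX_B),\quad z_j=\tfrac12(Z_A+Z_B).
\]
Here $\Pi_j$ projects on the subspace with no bit error, and $x_j,y_j,z_j$ are
Pauli operators on that subspace.

To predict the key rate we need a model of the undisturbed link. Security will
not depend on it. Each pulse is detected independently with probability $\eta$.
The phase is initially uniform and takes independent Gaussian steps of variance
$\eta\sigma^2$ per pulse, so its variance between detections is $\sigma^2$. Given
the phases $\theta_j$, the detections are independent, with
\begin{equation}
\langle\Pi_j\rangle=f,\qquad \langle x_j+iy_j\rangle=fVe^{i\theta_j},\qquad
\langle z_j\rangle=0. \label{model}
\end{equation}
The case $f=1$ describes a link limited only by its interferometers, in which
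each photon is rotated by $\theta_j$ and suffers a phase flip with probability
$(1-V)/2$. We quote rates in nats per detection. Without drift, this link has
the secret key capacity \cite{plob}
\[
\Phi(V)=\tfrac12(1+V)\ln(1+V)+\tfrac12(1-V)\ln(1-V),\qquad \Phi'(V)=\artanh V .
\]

Our main result is that, for fixed $0<V<1$ and $0<f\le1$, the scheme achieves
the asymptotic rate
\begin{equation}
R= f\,\Phi(V)-R_{\rm EC}-\frac{\sigma\sqrt f}{2}\arcsin V-O(\sigma^{3/2}),
\label{main}
\end{equation}
with security against general attacks. The error correction cost $R_{\rm EC}$
does not depend on $\sigma$ and vanishes for $f=1$.

For $f=1$ we compare this with three upper bounds. First, any protocol that
sends single photons with independent, unbiased time bins obeys
\begin{equation}
R\le\Phi(V)-\frac{\sigma}{2}\arcsin V+o(\sigma), \label{converse}
\end{equation}
even with phase feedback, quantum memories and two-way post-processing. This
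class includes BB84 and the reference-frame-independent protocols. Next, call a
scheme \emph{tracking} if it uses a record of other detections to rotate or sort
each photon, and sets the key length from the one-photon statistics in each bin.
If the record is the result of any measurement on all earlier photons, granted
free of charge, then for $\sigma\le1$
\begin{equation}
R\le\Phi\!\left(\frac{V}{\sqrt{1+\sigma/V}}\right)
=\Phi(V)-\frac{\sigma}{2}\artanh V+O(\sigma^2). \label{track}
\end{equation}
If it comes instead from a randomly disclosed fraction $q$ of the photons, both
earlier and later, then
\begin{equation}
R\le(1-q)\,\Phi\!\left(\frac{V}{\sqrt{1+\sigma/(2V\sqrt q)}}\right).
\label{disclose}
\end{equation}
At the visibility of 99.12\% measured in Ref.~\cite{yuan}, $\arcsin V=1.44$ and
$\artanh V=2.71$. The scheme therefore removes 47\% of the loss of an ideal
tracker, and the ratio of the two losses diverges as $V\to1$. In
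Eq.~(\ref{disclose}), one of $q$ and $\sigma/\sqrt q$ is at least
$\sigma^{2/3}$, so the loss is at least of that order. Against such schemes the
improvement is in the exponent.

We first prove security. Let $\rho$ and $\tau$ be states, let $G_t$ be any
operators indexed by $0<t<1$, and write $u=1-t$ throughout. The relative entropy
satisfies
\begin{equation}
D(\rho\|\tau)\ge-\int_0^1\frac{dt}{t}J_t(G_t),\qquad
J_t(G)=\Tr\rho\,(1-G-G^\dagger+uG^\dagger G)+t\Tr\tau\,GG^\dagger .
\label{kosaki}
\end{equation}
This is a form of Kosaki's variational formula \cite{kosaki}, which has been
used in numerical key rate calculations \cite{bff}. To check it, take
eigenvectors $|j\rangle$ of $\rho$ and $|i\rangle$ of $\tau$, with eigenvalues
$\rho_j$ and $\tau_i$. Minimising over each $\langle i|G|j\rangle$ gives
\[
\min_G J_t(G)=\sum_{i,j}|\langle i|j\rangle|^2\,
\frac{t\rho_j(\tau_i-\rho_j)}{u\rho_j+t\tau_i},
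\]
and inserting this minimum makes Eq.~(\ref{kosaki}) an equality.

Divide the detections into frames of $L$, and let $\rho$ be an arbitrary state of
one frame. Let $\Delta_k$ dephase Alice's $k$th qubit in the $Z$ basis. Choose
operators $G_{k,t}$ that act only on detections $k,\dots,L$, and put
\begin{equation}
K_k=-\int_0^1\frac{dt}{t}\left[1-G_{k,t}-G_{k,t}^\dagger
+uG_{k,t}^\dagger G_{k,t}+t\Delta_k(G_{k,t}G_{k,t}^\dagger)\right],
\qquad K=\sum_{k=1}^L K_k .
\end{equation}
Our choices will be bounded, with $G_{k,t}=1+O(t)$, so the integrals converge.
If Eve holds a purification of $\rho$, her uncertainty about Alice's $Z$
outcomes is $S(\Delta_1\cdots\Delta_L\rho)-S(\rho)$ \cite{coles}. With
$\rho^{(k)}=\Delta_1\cdots\Delta_{k-1}\rho$, this difference telescopes:
\begin{equation}
H(Z_1\dots Z_L|E)=\sum_kD(\rho^{(k)}\|\Delta_k\rho^{(k)})
\ge\sum_k\Tr\rho^{(k)}K_k=\Tr\rho K . \label{chain}
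\end{equation}
The last step holds because $K_k$ does not act on the qubits already dephased.
A related decomposition is used to bound many-body free energies \cite{poulin}.
The $K_k$ need not commute, so each photon can be a reference for all of its
predecessors and still contribute its own key bit.

No joint measurement is needed to estimate $\Tr\rho K$. Expand $K$ in products
of Pauli operators. Replace each factor by $3/p$ times the outcome if that qubit
was tested in that basis, and by zero otherwise. The resulting score $w$ has
mean $\Tr\rho K$ for every $\rho$. After $n$ detections, Alice and Bob accept if
the total score is at least a preset $nw_0$ and at most $3pn$ detections were
disclosed.

General attacks are covered by entropy accumulation (Theorem~4.4 of
Ref.~\cite{eat}), which we use in the following form. Suppose that $N$
successive measurements have public settings that are independent of earlier
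outputs, given the earlier settings and Eve's system. Suppose also that, for
every input state, the entropy of an output given its settings and a purifying
system is at least an affine function of the distribution of its score. Condition
on an event of probability at least $\epsilon$ on which that function, evaluated
at the observed frequencies, is at least $h$. Then the $\epsilon$-smooth
min-entropy of the outputs is at least $Nh-c\sqrt N$, where $c$ depends only on
$\epsilon$, the output alphabet and the affine function.

We give Eve the detection times and take $N=n/L$. The output of a frame consists
of Alice's outcomes and Bob's disclosed outcomes. On average at most $2pL$
detections are not key events, and each lowers the entropy in Eq.~(\ref{chain})
by at most $\ln2$. Thus $\langle w\rangle-2pL\ln2$ is a valid affine function.
Revealing the disclosed outcomes costs at most a further $6pn\ln2$. Standard
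error verification and privacy amplification \cite{tl} then give a composably
secure key of length
\begin{equation}
\ell=n(w_0-8p\ln2)-\ell_{\rm EC}-O(\sqrt n), \label{length}
\end{equation}
where $\ell_{\rm EC}$ is the error correction leakage. The undisturbed link is
ergodic, so it passes with probability tending to one if
$w_0<\langle K\rangle/L$.

We let $n\to\infty$, then $p\to0$ and $L\to\infty$. The operators below have
absolutely summable coefficients, so truncating them at the end of a frame has no
effect in this limit. It is therefore enough to consider one detection, labelled
0, followed by detections $j=1,2,\dots$. The rate is
$\langle K_0\rangle-R_{\rm EC}$. We always set $G_t=1$ on the subspace $\Pi_0=0$,
which then contributes nothing. We work on the subspace $\Pi_0=1$ and multiply
the result by its probability $f$. For $0<\lambda<1$, define
\begin{equation}
c_j=(1-\lambda)\lambda^{j-1},\qquad
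(a,b,\zeta)=\frac1{fV}\sum_{j\ge1}c_j\,(x_j,y_j,z_j),\qquad W=x_0a+y_0b .
\label{filter}
\end{equation}
The operator $a+ib$ takes the place of a reference pulse.

If the phases were known, with $\theta_0=0$, the best choice of $G_t$ would be
\begin{equation}
G_*=\alpha+\beta x_0,\qquad \alpha=\frac{1-uV^2}{1-u^2V^2},\qquad
\beta=\frac{tV}{1-u^2V^2}. \label{ideal}
\end{equation}
Indeed, the state $\rho$ is then $(1+Vx_0)/2$ times a state of the later
detections, and $G_*$ solves the stationarity condition
$uG_*\rho+t(\Delta_0\rho)G_*=\rho$. It gives
$D(\rho\|\Delta_0\rho)=\Phi(V)$.

A simple imitation of $G_*$ gives a closed formula for every drift rate. Let
$r\ge e^{-\sigma^2/2}$ be the mean cosine of the phase step between detections.
Using $(x_0x_j+y_0y_j)^2=2\Pi_j-2z_0z_j$ and summing geometric series, we find
\begin{equation}
v^2\equiv\frac{\langle W\rangle^2}{\langle W^2\rangle}
=\frac{\big(fV^2\sum_jc_jr^j\big)^2}
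{2f\sum_jc_j^2+f^2V^2\sum_{j\ne k}c_jc_kr^{|j-k|}}
=\frac{fV^4r^2(1-\lambda^2)}{2(1-\lambda r)(1-\lambda r+fV^2\lambda r)} .
\label{simple}
\end{equation}
In Eq.~(\ref{ideal}), replace $x_0$ by $W/\sqrt{\langle W^2\rangle}$ and $V$ by
$v$. Since $\Delta_0W=0$ and $\Delta_0W^2=W^2$, the value of $J_t$ is that of a
drift-free link with visibility $v$. Hence the rate $f\Phi(v)-R_{\rm EC}$ is
achievable, using correlations among at most three detections. For $f=V=1$, the
choice $\lambda r=1-\sqrt{1-r^2}$ gives $v^2=1-\sqrt{1-r^2}$. At $\sigma=0.1$
this is about 0.83 bits per detection, while Eq.~(\ref{disclose}) allows about
0.70 at the best $q$.

Reaching Eq.~(\ref{main}) requires a reference that exploits the
non-commutation of $b$ and $\zeta$. For each $t$ and each sign, put
\begin{equation}
\gamma_\pm=V\,\frac{u(1\pm V)-t}{1\pm uV},\qquad
\lambda_\pm=1-\sigma V\sqrt{\frac{f}{1-\gamma_\pm^2}} .
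\end{equation}
Since $|\gamma_\pm|\le V<1$, the quantity $1-\lambda_\pm$ is of order $\sigma$
uniformly in $t$. Using Eq.~(\ref{filter}) with $\lambda=\lambda_\pm$, define
\begin{align}
\Xi_\pm&=\tfrac12W_\pm(3-a_\pm^2-b_\pm^2)
+i\gamma_\pm(y_0a_\pm-x_0b_\pm)\zeta_\pm ,\nonumber\\
G_t&=\alpha+\beta\left[\Xi_-+\tfrac12(\Xi_+-\Xi_-)(1+W_+)\right]. \label{best}
\end{align}
Each term of $K_0$ now involves at most nine detections, however slow the drift.
The operator $G_t$ is unchanged when all detections are rotated by a common
phase. We may therefore condition on the phases, set $\theta_0=0$, and average
afterwards.

Call $a_\pm-1$, $b_\pm$ and $\zeta_\pm$ the small operators. Any ordered product
of $k$ of them has average $O(\sigma^{k/2})$. To see this, split each into its
conditional mean and a centred sum. The mean is at most $\sum_jc_j|\theta_j|$ in
modulus, and by Minkowski's inequality its $L^k$ norm is
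$O(\sigma\sum_jc_j\sqrt j)=O(\sqrt\sigma)$. When the centred sums are multiplied
out, independence removes every term in which some detection occurs only once.
Summing over a detection that occurs $l\ge2$ times gives
$O(\sigma^{l-1})=O(\sigma^{l/2})$, which proves the claim.

Expanding Eq.~(\ref{best}) in the small operators, with
$\delta_\pm=b_\pm+i\gamma_\pm\zeta_\pm$, gives $\Xi_\pm=x_0+y_0\delta_\pm+\dots$
and
\[
\mathcal E\equiv G_t-G_*=\beta\,y_0\left[\frac{1+x_0}{2}\,\delta_+
+\frac{1-x_0}{2}\,\delta_-\right]+\dots ,
\]
where the omitted terms have degree two or more. Because $G_*$ is stationary,
$J_t(G_t)-J_t(G_*)$ equals
$u\Tr\rho\,\mathcal E^\dagger\mathcal E+t\Tr(\Delta_0\rho)\mathcal E\mathcal E^\dagger$
exactly. Its average is therefore
\begin{equation}
\frac{\beta^2}{2}\sum_\pm\left[u(1\pm V)\langle\delta_\pm^\dagger\delta_\pm\rangle
+t\langle\delta_\pm\delta_\pm^\dagger\rangle\right]+O(\beta^2\sigma^{3/2}).
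\label{excess}
\end{equation}

Two effects contribute to these second moments: the drift during the reference,
and the quantum noise of the photons that form it. The conditional mean of
$\delta$ is $\sum_jc_j\sin\theta_j$. To leading order its mean square is
$\sigma^2\sum_{k\ge1}(\sum_{j\ge k}c_j)^2=\sigma^2/(1-\lambda^2)$. The noise
follows from $(y\mp i\gamma z)(y\pm i\gamma z)=(1+\gamma^2)\Pi\mp2\gamma x$ and
$\sum_jc_j^2=(1-\lambda)/(1+\lambda)$. Together they give
\[
\langle\delta^\dagger\delta\rangle=\frac{\sigma^2}{1-\lambda^2}
+\frac{1-\lambda}{1+\lambda}\,\frac{1+\gamma^2-2\gamma V}{fV^2}+O(\sigma^2),
\]
and the same with $+2\gamma V$ for $\langle\delta\delta^\dagger\rangle$. With the
weights in Eq.~(\ref{excess}), our choice of $\gamma_\pm$ makes the last
numerator average to $1-\gamma_\pm^2$. A Hermitian estimate of the phase would
have $\gamma=0$ and forgo this reduction. Our choice of $\lambda_\pm$ makes both
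contributions equal to $\sigma\sqrt{1-\gamma_\pm^2}/(2V\sqrt f)$ to leading
order. Since $\int_0^1\beta^2dt/t$ is finite,
\[
\langle K_0\rangle=f\Phi(V)-\sigma\sqrt f\,C+O(\sigma^{3/2}),\qquad
C=\sum_\pm\int_0^1\frac{dt}{t}\,\frac{\beta^2(1\pm uV)}{2V}\sqrt{1-\gamma_\pm^2}.
\]
In each integral we change variable to $\gamma=\gamma_\pm\in[-V,V]$, using
\[
V-\gamma=\frac{2Vt}{1\pm uV},\qquad
1\mp\gamma=\frac{(1\pm V)(1\mp uV)}{1\pm uV},\qquad
\frac{d\gamma}{du}=\frac{2V(1\pm V)}{(1\pm uV)^2}.
\]
Reflecting $\gamma\to-\gamma$ in the term with the lower sign, we obtain
\begin{equation}
C=\sum_\pm\int_{-V}^{V}\frac{(V-\gamma)(1\pm V)\sqrt{1-\gamma^2}}
{8V(1\mp\gamma)^2}\,d\gamma
=\frac14\int_{-V}^{V}\frac{1+\gamma}{\sqrt{1-\gamma^2}}\,d\gamma
=\frac12\arcsin V .
\end{equation}
This proves Eq.~(\ref{main}).

We turn to the optimality bound, Eq.~(\ref{converse}), so now $f=1$. Phase
feedback commutes with the channel and can be regarded as part of Bob's
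processing. Make the detection times public. The key rate is bounded by the
relative entropy of entanglement, per detection, of the shared state
\cite{horodecki}. Dephasing Bob's photons makes that state separable, so the
bound is at most $H(Z|E)/n$, where $Z$ now denotes the time bins of the $n$
detected photons. Keeping only the environment of the phase noise in $E$ can only
increase this entropy. For each value of $Z$ that environment is in a pure state.
Up to transposition, the Gram matrix of these states is $2^n\rho_n$, where
$\rho_n$ is the phase-averaged state of Eq.~(\ref{model}). As $Z$ is uniform,
\begin{equation}
H(Z|E)\le n\ln2-S(\rho_n). \label{ree}
\end{equation}

Cut the transmission into blocks of $T/(\eta\sigma)$ pulses, with $T$ fixed. A
block holds $T/\sigma$ detections on average. Its phase, relative to the starting
value, is $\sqrt\sigma B(s)$, where $B$ is a standard Brownian motion on $[0,T]$.
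Given all the phases, each detection has entropy $\ln2-\Phi(V)$. The chain rule
for mutual information then gives
\begin{equation}
S(\rho_n)\ge n[\ln2-\Phi(V)]+\sum_{\rm blocks}\chi , \label{blocks}
\end{equation}
where $\chi$ is the Holevo information that a block carries about $B$, given its
starting phase.

For small $\sigma$ a block behaves as a set of oscillators, much as in local
asymptotic normality \cite{guta}. Write $B=\sum_{m\ge1}B_me_m$, with
$e_m(s)=\sqrt{2/T}\sin\omega_ms$ and $\omega_m=(m-\frac12)\pi/T$. The $B_m$ are
independent Gaussians of variance $\omega_m^{-2}$. For finitely many $m$, and
detection times $s_j$, put
\[
Q_m=\sqrt\sigma\sum_je_m(s_j)\,y_j,\qquad P_m=\sqrt\sigma\sum_je_m(s_j)\,z_j .
\]
Given $B$, the expectation of a finite product of Weyl operators
$\exp[i\sum_m(\kappa_mQ_m+\kappa'_mP_m)]$ factorises over the detections. Expand
each of the $O(1/\sigma)$ factors to order $\sigma$, with error
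$O(\sigma^{3/2})$, and use the law of large numbers to replace $\sigma\sum_j$ by
$\int ds$. The limit describes independent Gaussian modes with
$[Q_m,P_m]=2iV$, unit variances and means $(VB_m,0)$. Let $g(\xi)$ be the entropy
of a thermal mode with mean occupation $(\xi-1)/2$, so that
$g'(\xi)=\artanh(1/\xi)$. Averaging over $B_m$ raises the variance of $Q_m$ to
$1+V^2/\omega_m^2$. Mode $m$ thus carries Holevo information $\chi_0(\omega_m)$,
where
\[
\chi_0(\omega)=g\big(\sqrt{V^{-2}+\omega^{-2}}\big)-g(1/V).
\]

This convergence suffices for a lower bound on $\chi$, which is the mean relative
entropy between the state given $B$ and the averaged state. Kosaki's theorem
\cite{kosaki} expresses a relative entropy as a supremum of quadratic expressions
of the type in Eq.~(\ref{kosaki}). Each involves finitely many trial operators,
which may be drawn from any strongly-$*$ dense subspace containing the identity.
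We take the span of the Weyl operators, for which every such expression
converges. Fatou's lemma, followed by increasing the number of modes, gives
\[
\liminf_{\sigma\to0}\langle\chi\rangle\ge\sum_{m\ge1}\chi_0(\omega_m)
\ge\frac T\pi\int_{\pi/2T}^\infty\chi_0(\omega)\,d\omega ,
\]
since $\chi_0$ is decreasing. Integrating by parts with $\omega=V/\sinh\xi$,
\begin{equation}
\int_0^\infty\chi_0\,d\omega=\int_0^\infty\artanh\frac{V}{\cosh\xi}\,d\xi
=\frac\pi2\arcsin V .
\end{equation}
The last two expressions agree because both vanish at $V=0$ and have derivative
$\pi/(2\sqrt{1-V^2})$. Dividing by $T/\sigma$, inserting the result in
Eqs.~(\ref{ree}) and (\ref{blocks}), and letting $T\to\infty$ after $\sigma\to0$
proves Eq.~(\ref{converse}).

The tracking bounds follow from methods of quantum phase estimation
\cite{berry,escher}. Let $\theta$ be the present phase, and write the phase $k$
pulses earlier as $\lambda^k\theta+\psi_k$, with $\psi_0=0$. The steps of $\psi$
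are Gaussian, with mean $(\lambda^{k-1}-\lambda^k)\theta$ and variance
$\eta\sigma^2$. Revealing $\psi$ cannot reduce the Fisher information $F$ about
$\theta$, and each detection has quantum Fisher information $V^2$ about its own
phase. For any measurement on the earlier photons, therefore,
\[
F\le\frac{1-\lambda}{(1+\lambda)\eta\sigma^2}
+\frac{\eta V^2\lambda^2}{1-\lambda^2}\le\frac V\sigma ,
\]
where we chose $(1-\lambda)/(1+\lambda)=\eta\sigma V/2$. If only a random
fraction $q$ is available, $V^2$ becomes $qV^2$. Applying the argument to both
past and future then gives $F\le2V\sqrt q/\sigma$.

For a given record, let $I$ be the Fisher information of the posterior density
$\mathcal P(\theta)$ under shifts. The prior is uniform, so the mean of $I$ obeys
the same bound as $F$. Choose the origin so that
$M=\langle e^{i\theta}\rangle\ge0$. By the Cauchy--Schwarz inequality,
\[
M=-\int\mathcal P'(\theta)\sin\theta\,d\theta
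\le\sqrt{I\langle\sin^2\theta\rangle}\le\sqrt{I(1-M^2)},
\]
so that $M\le M_I\equiv\sqrt{I/(1+I)}$. The one-photon statistics for this record
are also produced by a memoryless link of visibility $VM$. They cannot certify
more than its capacity $\Phi(VM)$, and merging bins does not help because $\Phi$
is convex. The derivative of $\Phi(VM_I)$ with respect to $I$ is
$V(1-M_I^2)^2\artanh(VM_I)/(2M_I)$. It is decreasing, because the power series of
$(1-M^2)\artanh(VM)/M$ has no positive coefficient after the first. Jensen's
inequality now gives Eq.~(\ref{track}). It also gives Eq.~(\ref{disclose}), since
disclosed photons yield no key.

The scheme also works with a phase-randomised laser and decoy intensities
\cite{decoy}. Let Alice choose intensities $\mu>\nu>0$ and $0$ with probabilities
$p_\mu,p_\nu,p_0$. Give Eve every photon number $k$, and Alice's bit, basis and
mode whenever $k\ne1$. Include the projector on $k=1$ in $\Pi_j,x_j,y_j,z_j$, so
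that $f$ becomes the fraction of detections that are error-free single photon
events. Multiply the estimate of each of these operators by $0$,
$e^\nu\Pr(1)/(\nu p_\nu)$ or $-\Pr(1)/(\nu p_0)$ for the three intensities, where
$\Pr(k)$ is the overall emission probability. Given $k$, the intensity is
independent of everything else, and this weight has mean
\[
\frac{\Pr(1)\,(\nu^k-\delta_{k0})}{\nu\,k!\,\Pr(k)} .
\]
This is $0$ for $k=0$, is $1$ for $k=1$, and is at most $\nu e^\mu/(p_\mu\mu^2)$
otherwise. The bias of the score is thus $O(\nu)$ for every attack, and can be
subtracted from $w_0$ in Eq.~(\ref{length}). Letting $\nu\to0$ directly after
$n\to\infty$ recovers Eq.~(\ref{main}) and the rate $f\Phi(v)-R_{\rm EC}$.

These results have limits. The finite-size term in Eq.~(\ref{length}) has not
been optimised and is large for small $p$, especially for Eq.~(\ref{best}). The
simpler score of Eq.~(\ref{simple}) is the natural one for a first experiment.
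The absolute gain is small when the drift is slow, and matters most where loss or
vibration leaves few detections per coherence time. Our upper bounds do not cover
additional bright reference light, as used in Ref.~\cite{yuan}, or sources that
correlate the time bins of different photons \cite{boileau}. Polarisation drift
must still be handled by a controller or by a polarisation-insensitive receiver.

In summary, a one-way QKD system can run without interruption, reference pulses
or phase feedback, and with no drift contribution to its QBER, by certifying its
key from correlations between detections. On a single photon link limited by its
interferometers, drift then costs $\frac\sigma2\arcsin V$ nats per detection to
first order. This is less than the cost of tracking the phase with the same
photons, and no protocol with independent, unbiased time bins can improve on it.

\end{document}
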